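\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Positive additive averages: a short proof]{A short proof that
multiplicative correlation sequences have positive additive averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donoso, Le, Moreira and Sun proved that the multiple recurrence sequences
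of a measure preserving action of $(\N,\times)$ have positive upper
additive averages along every subsemigroup. Their argument rests on the IP
Szemer\'edi theorem. We give a short elementary proof that quotes no
recurrence or Ramsey theorem. Its core is a proof of a weighted density
Hales--Jewett theorem in which the usual tiling of insensitive sets is
replaced by the sum of two inequalities.
\end{abstract}

\maketitle

\section{Introduction and results}

A \emph{multiplicative system} $(X,\mathcal B,\mu,T)$ is a probability
space with measure preserving maps $T_n\colon X\to X$, $n\in\N$, such that
$T_{mn}=T_m\circ T_n$. Recurrence in such systems produces monochromatic
solutions of homogeneous equations. Frantzikinakis and Host \cite{FH}
obtained partition regularity results for quadratic equations in this way,
by averaging multiplicative correlations over additive intervals. These
intervals are far from invariant under dilations, so the usual ergodic
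theorems do not apply to them. Donoso, Le, Moreira and Sun \cite{DLMS}
showed that the basic additive averages are nevertheless positive. The
purpose of this paper is to prove their theorem from first principles.

\subsection{Positivity of additive averages}

Write $[N]=\{1,\dots,N\}$, and let $\E_{n\in E}$ stand for the mean over a
finite set $E$. Given a multiplicative system, a set $A\in\mathcal B$ and
$\ell\in\N$, put
\[
 c(n)=\mu\big(A\cap T_n^{-1}A\cap T_{n^2}^{-1}A\cap\dots\cap
 T_{n^\ell}^{-1}A\big).
\]
Here is the main theorem of \cite{DLMS} (Theorem 1.3 there), in its full
form \cite[Theorem 5.4]{DLMS}.

\begin{theorem}\label{thm:main}
For every multiplicative system, every $A$ with $\mu(A)>0$, every
$\ell\in\N$ and every nonempty subsemigroup $G$ of $(\N,\times)$,
\[
 \limsup_{N\to\infty}\E_{n\in G\cap[N]}c(n)>0.
\]
When $\liminf_{N\to\infty}|G\cap[N]|/N>0$, the lower limit of these
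averages is positive as well.
\end{theorem}

The same argument gives the companion result \cite[Theorem 1.4]{DLMS}, in
which the average is taken over a parametrization of the semigroup.

\begin{theorem}\label{thm:param}
Suppose that $(\N^d,*)$ is a cancelative commutative semigroup whose
operation satisfies $\|u*v\|\le C\|u\|\|v\|$ for the Euclidean norm and
some constant $C$. Let $\phi\colon\N^d\to\N$ satisfy
$\phi(u*v)=\phi(u)\phi(v)$. Then for every multiplicative system, every
$A$ with $\mu(A)>0$ and every $\ell\in\N$,
\[
 \liminf_{N\to\infty}\E_{v\in[N]^d}c(\phi(v))>0.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:averages}. The results of
\cite{DLMS} on topological recurrence are independent of them and are not
treated here.

\subsection{Combinatorial lines and earlier proofs}

Take $G=\{2^j:j\in\N\}$ and $T_n=S^{v_2(n)}$, where $S$ is any measure
preserving map and $v_2$ is the $2$-adic valuation. Then
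Theorem~\ref{thm:main} gives Furstenberg's multiple recurrence theorem
\cite{F77}, and hence Szemer\'edi's theorem. So every proof has to include
or quote an argument of that strength.

The proof in \cite{DLMS} quotes the IP Szemer\'edi theorem of Furstenberg
and Katznelson \cite{FK85}, by which $c$ is bounded away from zero on a
multiplicatively syndetic set. What remains is a counting argument. The
quoted fact, which carries nearly all the difficulty, also follows from
the density Hales--Jewett theorem \cite{FK91}. That theorem has received
successively simpler proofs, by Polymath \cite{Pol}, by Dodos,
Kanellopoulos and Tyros \cite{DKT}, and very recently by Hubi\v{c}ka,
Kone\v{c}n\'y and Todor\v{c}evi\'c \cite{HKT}. The last of these provides
the simplest complete route to Theorem~\ref{thm:main} that we know in the
literature. (Lim's recent short proof of Szemer\'edi's theorem \cite{Lim}
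counts progressions over all common differences and does not address
syndeticity.)

Our starting point is that the application to recurrence does not need the
uniform measure on words. Any measure will do, so the following form of
the density Hales--Jewett theorem suffices. Combinatorial lines are
defined in Section~\ref{sec:background}.

\begin{theorem}\label{thm:weights}
For all $k\in\N$ and $\eps>0$ there are $r\in\N$ and a probability measure
$\tau$ on $[k]^r$ such that $\tau(E)\le\eps$ for every $E\subset[k]^r$
that contains no combinatorial line.
\end{theorem}

Theorem~\ref{thm:weights} is proved in Section~\ref{sec:lines}. The
statement is known; our contribution is to use the freedom in the choice
of $\tau$ to shorten the proof. Twice we meet a quantity that enters one
upper bound with a plus sign and another with a minus sign, and we mix the
two underlying measures so that it cancels. This removes two parts of the
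earlier proofs.
\begin{itemize}
\item \emph{There are no tilings.} The proofs in \cite{Pol,DKT,HKT} build
an approximate partition of an insensitive set into disjoint subspaces,
block by block, and then refine it to handle several sets
\cite[Lemmas 3.3 and 3.4]{HKT}. We use instead a linear recursion
(Lemma~\ref{lem:insensitive}), with no disjointness to maintain and no
uncovered set to track.
\item \emph{There is no regularization.} We never pass to a set whose
sections have nearly equal densities, as is done in \cite[Lemma 4]{DKT}
and \cite[Observation 2.2]{HKT}. Our inequalities hold for all line-free
sets at once, and it is the measure that gets improved.
\end{itemize}

The other ingredients are borrowed. The induction on the alphabet through
intersections of insensitive sets is Polymath's strategy, which has its
roots in Ajtai and Szemer\'edi \cite{AS} and Shelah \cite{Sh88}. The sets
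$B_V$ in Lemma~\ref{lem:insensitive} come from the first round of the
tiling algorithm (see \cite[Lemma 12]{DKT}). From \cite{HKT} we take the
use of an extremal constant, the substitution \eqref{eq:W} and its
analysis. Inequalities \eqref{eq:random} and \eqref{eq:missing} are
weighted versions of inequality (1) and Lemma 4.2 of that paper. The
passage from lines to syndetic recurrence is standard, and the final count
is that of \cite[Section 5]{DLMS}. All of these steps are proved below.

\subsection*{Organization of the paper}
Section~\ref{sec:background} sets up the language of words and subspaces.
Section~\ref{sec:lines} proves Theorem~\ref{thm:weights}, and
Section~\ref{sec:averages} deduces Theorems~\ref{thm:main} and
\ref{thm:param}. Section~\ref{sec:questions} raises two questions.

\section{Background}\label{sec:background}

\subsection*{Notations}
The elements of a \emph{cube} $[k]^n$ are called words, and $uy$ is the
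concatenation of $u$ and $y$. A \emph{weight} is a probability measure on
a cube. We write $\sigma(f)$ for the integral of $f$ against a weight
$\sigma$, and $\sigma^s$ for the product of $s$ copies of $\sigma$. From
now on $0<\eps<1$.

\subsection{Subspaces and good weights}

An \emph{$m$-dimensional subspace} of $[k]^n$ is a string $V$ of length
$n$ made of letters from $[k]$ and variables $t_1,\dots,t_m$, in which
every variable occurs. Substituting letters for the variables gives a map
$V\colon[k]^m\to[k]^n$. We say that $E$ \emph{contains} $V$, and write
$V\subset E$, if $E$ contains the image of this map. A
\emph{(combinatorial) line} is a subspace of dimension one.

A composition of subspaces is a subspace. Hence the preimage of a
line-free set under a subspace is line-free. Note also that a string
defining a subspace of $[k-1]^n$ defines a subspace of $[k]^n$ too, since
we may substitute the letter $k$ for its variables.

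Call a weight $\tau$ on $[k]^r$ \emph{$(m,\eps)$-good} if
$\tau(E)\le\eps$ for every $E\subset[k]^r$ that contains no
$m$-dimensional subspace. For such a weight, every $E$ satisfies
$\tau(E)\le\eps+\#\{V:V\subset E\}$, where $V$ ranges over the
$m$-dimensional subspaces of $[k]^r$. Taking expectations, we get for any
\emph{random} set $E\subset[k]^r$
\begin{equation}\label{eq:random}
 \sum_{u}\tau(u)\,\Prob(u\in E)\le\eps+\sum_V\Prob(V\subset E).
\end{equation}

The next lemma is the familiar product argument of \cite{FK91}; compare
\cite[Observation 2.1]{HKT}.

\begin{lemma}\label{lem:subspaces}
If Theorem~\ref{thm:weights} holds for $k$, then for all $m$ and $\eps$
some cube $[k]^r$ carries an $(m,\eps)$-good weight.
\end{lemma}

\begin{proof}
The case $m=1$ is the hypothesis. Let $\tau$ on $[k]^r$ be
$(m,\eps/2)$-good, let $\Lambda$ be the number of $m$-dimensional
subspaces $V$ of $[k]^r$, and let $\sigma$ on $[k]^n$ be
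$(1,\eps/(2\Lambda))$-good. Suppose that $E\subset[k]^{r+n}$ contains no
subspace of dimension $m+1$. Then for each $V$ the set
$\{y:V(w)y\in E\text{ for all }w\}$ is line-free. Applying
\eqref{eq:random} to $\{u:uy\in E\}$, with $y$ drawn from $\sigma$, gives
$(\tau\times\sigma)(E)\le\eps/2+\Lambda\cdot\eps/(2\Lambda)$. Thus
$\tau\times\sigma$ is $(m+1,\eps)$-good.
\end{proof}

\subsection{Insensitive sets}

For $i\in[k]$ and $x\in[k]^n$, let $\pi_i(x)$ be the word $x$ with every
letter $k$ changed to $i$. In particular $\pi_k(x)=x$. For $i<k$, a set
$D\subset[k]^n$ is \emph{$i$-insensitive} if $1_D(x)$ depends only on
$\pi_i(x)$. These sets form a Boolean algebra. Their preimages under a
subspace $V$ are again $i$-insensitive, because $\pi_i(w)$ determines
$\pi_i(V(w))$. In particular, if $D$ is $i$-insensitive, so is each
section $D_u=\{y:uy\in D\}$.

A \emph{box} is a set $D_1\cap\dots\cap D_{k-1}$ in which each $D_i$ is
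$i$-insensitive. Its complement is the disjoint union of the $k-1$ boxes
$D_1\cap\dots\cap D_{j-1}\cap D_j^c$, $1\le j<k$.

\section{Weights for which line-free sets are small}\label{sec:lines}

We prove Theorem~\ref{thm:weights} by induction on $k$. For $k=1$ only the
empty set is line-free. Throughout this section we fix $k\ge2$ and assume
the theorem for $k-1$.

\subsection{Multiplying by an insensitive set}

\begin{definition}
Let $\F$ be a family of real functions $f\le1$, each defined on some cube
$[k]^n$. We call $\F$ \emph{small} if
\begin{enumerate}
\item[(a)] $f\circ V\in\F$ whenever $f\in\F$ and $V$ is a subspace of the
domain of $f$;
\item[(b)] for every $\eps$ there is a weight $\sigma$ on some cube
$[k]^n$ such that $\sigma(f)\le\eps$ for all $f\in\F$ defined on that
cube.
\end{enumerate}
\end{definition}

The functions may take negative values, so (b) may hold through
cancellation. The key lemma says that, with a new weight, this
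cancellation survives on insensitive sets.

\begin{lemma}\label{lem:insensitive}
Let $\F$ be small and let $i<k$. Then the family of all products $f1_D$,
where $f\in\F$ and $D$ is an $i$-insensitive subset of the domain of $f$,
is small.
\end{lemma}

\begin{proof}
The products are at most $1$, and (a) holds because
$(f1_D)\circ V=(f\circ V)1_{V^{-1}D}$. To prove (b), fix $\eps$. Choose a
weight $\nu$ on $[k]^m$ with $\nu(f)\le\eps$ for all $f\in\F$ defined on
$[k]^m$. By Lemma~\ref{lem:subspaces} there is an $(m,\eps)$-good weight
$\tau$ on some $[k-1]^r$. Let $V$ range over the $m$-dimensional subspaces
of $[k-1]^r$, let $\Lambda$ be their number, and let $\nu_V$ be the image
of $\nu$ under $V\colon[k]^m\to[k]^r$. Define a weight on $[k]^r$ and a
constant by
\[
 \lambda=\frac{\eps\tau+\sum_V\nu_V}{\eps+\Lambda},
 \qquad \theta=\frac{\Lambda}{\eps+\Lambda}<1.
\]
We claim that for all $s\in\N$, all $f\in\F$ defined on $[k]^{rs}$ and all
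$i$-insensitive $D\subset[k]^{rs}$,
\begin{equation}\label{eq:claim}
 \lambda^s\big((f-2\eps)1_D\big)\le\eps+\theta^{s-1}.
\end{equation}
For large $s$ this gives $\lambda^s(f1_D)\le4\eps$, which proves (b).

The claim is trivial for $s=1$. Assume it for $s$ and put
$\sigma=\lambda^s$. Take $f$ and $D$ on $[k]^r\times[k]^{rs}$, write
$g=f-2\eps$, and consider the $i$-insensitive sets
\[
 B_V=\bigcap_{w\in[k-1]^m}D_{V(w)}\subset[k]^{rs}.
\]
Apply \eqref{eq:random} to $\{u\in[k-1]^r:uy\in D\}$, with $y$ drawn from
$\sigma$. Since $g\le1$, we obtain
\begin{equation}\label{eq:plus}
 (\tau\times\sigma)(g1_D)\le(\tau\times\sigma)(D)
 \le\eps+\sum_V\sigma(B_V).
\end{equation}

Now fix $V$. For every $w\in[k]^m$, insensitivity gives
$D_{V(w)}=D_{V(\pi_i(w))}\supset B_V$. Therefore
\[
 (g1_D)(V(w)y)=g(V(w)y)\,1_{D_{V(w)}\setminus B_V}(y)
 +g(V(w)y)\,1_{B_V}(y).
\]
For fixed $w$, the function $y\mapsto f(V(w)y)$ lies in $\F$ and
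$D_{V(w)}\setminus B_V$ is $i$-insensitive. So by \eqref{eq:claim} the
first term has $\sigma$-integral at most $\eps+\theta^{s-1}$. For fixed
$y$, the function $w\mapsto f(V(w)y)$ lies in $\F$, so the second term has
$\nu$-integral at most $-\eps1_{B_V}(y)$. Hence
\begin{equation}\label{eq:minus}
 (\nu_V\times\sigma)(g1_D)\le\eps+\theta^{s-1}-\eps\,\sigma(B_V).
\end{equation}
Multiply \eqref{eq:plus} by $\eps$ and add \eqref{eq:minus} for every $V$.
The terms $\sigma(B_V)$ cancel, leaving
\[
 (\lambda\times\sigma)(g1_D)
 \le\frac{\eps^2+\Lambda(\eps+\theta^{s-1})}{\eps+\Lambda}
 =\eps+\theta^s.\qedhere
\]
\end{proof}

\subsection{Improving a weight}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let
\[
 \rho=\inf_\sigma\ \max\{\sigma(E):E\text{ is line-free}\},
\]
where $\sigma$ ranges over all weights on all cubes $[k]^n$. Suppose that
$\rho>0$. Choose a $(1,\rho/2)$-good weight $\tau$ on some $[k-1]^r$. Let
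$L$ range over the lines of $[k-1]^r$, let $\Lambda$ be their number, and
put $\eps=\rho^2/(4\Lambda)$.

By the definition of $\rho$, the functions $1_E-\rho$ with $E$ line-free
form a small family. Apply Lemma~\ref{lem:insensitive} for
$i=1,\dots,k-1$ in turn. This yields a weight $\sigma$ on some $[k]^n$
such that $\sigma((1_E-\rho)1_Q)\le\eps/k$ for every line-free $E$ and
every box $Q$. If $E$ is disjoint from a box $Q$, we sum this bound over
the $k-1$ boxes that partition $Q^c$ and get
$\sigma(E)-\rho\,\sigma(Q^c)\le\eps$. That is,
\begin{equation}\label{eq:missing}
 \sigma(E)\le\rho+\eps-\rho\,\sigma(Q)
 \quad\text{if $E$ is line-free, $Q$ is a box and $E\cap Q=\emptyset$.}
\end{equation}

Draw $x_1,\dots,x_r$ independently from $\sigma$, and set
\begin{equation}\label{eq:W}
 W(u)=u\,\pi_{u_1}(x_1)\cdots\pi_{u_r}(x_r)\qquad(u\in[k]^r).
\end{equation}
This is a random $r$-dimensional subspace of $[k]^{r+rn}$. Its string is
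$t_1\cdots t_r\,x_1\cdots x_r$, with each letter $k$ in $x_j$ replaced by
$t_j$. Let $E\subset[k]^{r+rn}$ be any line-free set, and write
\[
 p(u)=\Prob\big(W(u)\in E\big),\qquad
 q_L=\Prob\big(W(L(i))\in E\text{ for all }i<k\big).
\]
Applying \eqref{eq:random} to $\{u\in[k-1]^r:W(u)\in E\}$ gives
\begin{equation}\label{eq:plus2}
 \tau(p)\le\frac\rho2+\sum_Lq_L.
\end{equation}

Now fix $L$ and a position $j$ at which $L$ has its variable. Condition on
all of $x_1,\dots,x_r$ except $x_j$. For $i\in[k]$, let $D_i\subset[k]^n$
be the set of values of $x_j$ for which $W(L(i))\in E$. The word $W(L(i))$
consists of $\pi_i(x_j)$ between a prefix and a suffix that do not depend
on $x_j$. Hence $D_i$ is $i$-insensitive for $i<k$, and $D_k$ is
line-free. Since $W\circ L$ is a line and $E$ is line-free, $D_k$ is
disjoint from the box $D_1\cap\dots\cap D_{k-1}$. We apply
\eqref{eq:missing} to these two sets and average over the conditioned
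words, obtaining
\begin{equation}\label{eq:minus2}
 p(L(k))\le\rho+\eps-\rho\,q_L.
\end{equation}

Multiply \eqref{eq:plus2} by $\rho$ and add \eqref{eq:minus2} for every
$L$. The terms $q_L$ cancel. With $\delta_u$ denoting the point mass at
$u$, the weight $\lambda=(\rho\tau+\sum_L\delta_{L(k)})/(\rho+\Lambda)$ on
$[k]^r$ therefore satisfies
\[
 \lambda(p)\le\frac{\rho^2/2+\Lambda(\rho+\eps)}{\rho+\Lambda}
 =\rho-\frac{\rho^2}{4(\rho+\Lambda)}.
\]
The left side is the measure of $E$ under the law of $W(u)$, where $u$ is
drawn from $\lambda$ independently of $W$. This law is a weight on
$[k]^{r+rn}$ that does not depend on $E$, so we have contradicted the
definition of $\rho$. Thus $\rho=0$.
\end{proof}

\begin{remark}
The usual density Hales--Jewett theorem, for the uniform measure, follows
by combining Theorem~\ref{thm:weights} with \cite[Observation 2.2]{HKT}.
We do not need this.
\end{remark}

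\section{Additive averages of recurrence sequences}\label{sec:averages}

In this section we fix a multiplicative system, a set $A$ with $\mu(A)>0$
and $\ell\in\N$.

\subsection{Syndetic recurrence}

We first prove the fact for which \cite{DLMS} appeals to \cite{FK85}.

\begin{proposition}\label{prop:syndetic}
For every nonempty subsemigroup $G$ of $(\N,\times)$ there are $\eta>0$
and a finite set $F\subset G$ such that
\begin{equation}\label{eq:syndetic}
 \sum_{h\in F}c(hn)\ge\eta\qquad\text{for all }n\in G.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:weights} there is a $(1,\mu(A)/2)$-good weight on some
$[\ell+1]^r$. Let $\Lambda$ be the number of lines of this cube, and put
$\eta=\mu(A)/(2\Lambda)$. Call a finite sequence in $G$ \emph{bad} if
$c(q)<\eta$ for every product $q$ of a nonempty subsequence. We show that
no sequence $g_1,\dots,g_r$ is bad.

For $w\in[\ell+1]^r$ put $g^w=g_1^{w_1}\cdots g_r^{w_r}$. Draw $x$ from
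$\mu$ and let $E=\{w:T_{g^w}x\in A\}$. Each word lies in $E$ with
probability $\mu(A)$, so by \eqref{eq:random} some line $L$ has
$\Prob(L\subset E)\ge\eta$. Let $q$ be the product of the $g_j$ over the
positions of the variable in $L$. Then $g^{L(i)}=q^{i-1}g^{L(1)}$, and so
\[
 \eta\le\Prob(L\subset E)
 =\mu\Big(T_{g^{L(1)}}^{-1}\big(A\cap T_q^{-1}A\cap\dots\cap
 T_{q^\ell}^{-1}A\big)\Big)=c(q).
\]

Thus bad sequences have length less than $r$. Choose a longest one,
possibly empty, and let $P$ be the set of products of its subsequences,
including the empty product $1$. Fix $g_0\in G$. For any $n\in G$,
appending $g_0n$ gives a sequence that is not bad, so $c(ag_0n)\ge\eta$
for some $a\in P$. We may therefore take $F=g_0P$.
\end{proof}

\subsection{Subsemigroups of $(\N,\times)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ and $F$ from Proposition~\ref{prop:syndetic}, and an integer
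$M>\max F$. Let $\gamma(t)$ be the number of elements of $G$ not exceeding
$t$. For $h\in F$, the map $n\mapsto hn$ sends $\{n\in G:n\le N/M\}$
injectively into $G\cap[N]$. Summing \eqref{eq:syndetic} over these $n$
gives, for $N\ge\min G$,
\[
 \E_{n\in G\cap[N]}c(n)\ge\frac{\eta}{|F|}\cdot
 \frac{\gamma(N/M)}{\gamma(N)}.
\]
If $\gamma(N/M)/\gamma(N)$ tended to $0$, we would have
$\gamma(M^{j+1})\ge2M\gamma(M^j)>0$ for all large $j$, which is
incompatible with $\gamma(M^j)\le M^j$. This proves the first assertion.
If $G$ has lower density $\alpha>0$, then $\gamma(N)\le N$ gives
$\liminf_N\gamma(N/M)/\gamma(N)\ge\alpha/M$, which proves the second.
\end{proof}

\subsection{Parametrized semigroups}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Apply Proposition~\ref{prop:syndetic} to the semigroup $G=\phi(\N^d)$. For
each $h\in F$ choose $u_h$ with $\phi(u_h)=h$, and take an integer
$M\ge C\sqrt d\,\max_h\|u_h\|$. The map $v\mapsto u_h*v$ is injective,
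sends $[\lfloor N/M\rfloor]^d$ into $[N]^d$, and multiplies $\phi$ by $h$.
Summing \eqref{eq:syndetic} with $n=\phi(v)$ over
$v\in[\lfloor N/M\rfloor]^d$, we find
\[
 \eta\lfloor N/M\rfloor^d\le|F|\sum_{v\in[N]^d}c(\phi(v)).
\]
The lower limit in the theorem is therefore at least $\eta/(|F|M^d)$.
\end{proof}

\section{Open questions}\label{sec:questions}

We have made no attempt to control the dimension $r$ in
Theorem~\ref{thm:weights}, and the nested inductions make it enormous. A
recent preprint of Shelah \cite{Sh26} presents primitive recursive bounds
for the density Hales--Jewett theorem by a different method.

\begin{question}
Can a better choice of weights give a primitive recursive bound for $r$,
with a proof about as short as the one in Section~\ref{sec:lines}?
\end{question}

Both the proof in \cite{DLMS} and ours pass through recurrence along sets
of finite products, which is more than Theorem~\ref{thm:main} asserts. We
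do not know the answer to the following.

\begin{question}
Is there a direct deduction of Theorem~\ref{thm:main} from the multiple
recurrence theorem for a single transformation?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} M. Ajtai and E. Szemer\'edi, \emph{Sets of lattice points
that form no squares}, Studia Sci. Math. Hungar. \textbf{9} (1974), 9--11.

\bibitem{DKT} P. Dodos, V. Kanellopoulos and K. Tyros, \emph{A simple
proof of the density Hales--Jewett theorem}, Int. Math. Res. Not. (2014),
3340--3352.

\bibitem{DLMS} S. Donoso, A. N. Le, J. Moreira and W. Sun, \emph{Additive
averages of multiplicative correlation sequences and applications},
arXiv:2101.02832.

\bibitem{FH} N. Frantzikinakis and B. Host, \emph{Higher order Fourier
analysis of multiplicative functions and applications}, J. Amer. Math.
Soc. \textbf{30} (2017), 67--157.

\bibitem{F77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures
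and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math.
\textbf{31} (1977), 204--256.

\bibitem{FK85} H. Furstenberg and Y. Katznelson, \emph{An ergodic
Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse
Math. \textbf{45} (1985), 117--168.

\bibitem{FK91} H. Furstenberg and Y. Katznelson, \emph{A density version
of the Hales--Jewett theorem}, J. Analyse Math. \textbf{57} (1991),
64--119.

\bibitem{HKT} J. Hubi\v{c}ka, M. Kone\v{c}n\'y and S. Todor\v{c}evi\'c,
\emph{A proof of the density Hales--Jewett theorem}, arXiv:2612.40705.

\bibitem{Lim} Z. L. Lim, \emph{A short proof of Szemer\'edi's theorem via
communication complexity}, arXiv:2612.44363.

\bibitem{Pol} D. H. J. Polymath, \emph{A new proof of the density
Hales--Jewett theorem}, Ann. of Math. (2) \textbf{175} (2012), 1283--1327.

\bibitem{Sh88} S. Shelah, \emph{Primitive recursive bounds for van der
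Waerden numbers}, J. Amer. Math. Soc. \textbf{1} (1988), 683--697.

\bibitem{Sh26} S. Shelah, \emph{Hales--Jewett numbers revisited},
arXiv:2607.14732.

\end{thebibliography}

\end{document}
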